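\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\D}{\mathrm d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mixed Tate periods of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N=2^a\geq8$, we prove that the iterated integrals along one side of a regular $N$-gon, with poles at its vertices, span all the real effective periods of mixed Tate motives over $\Z[\cos\frac{2\pi}N,\frac12]$, and we give an explicit motivic basis of Hoffman type. This extends the theorems of Brown for the triangle and of Deligne for the square to infinitely many totally real fields, and determines the Hopf algebra of Cao and Furusho at these levels. We also show that the spanning statement fails for all $N=p^a>7$ with $p\geq5$ prime.
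\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an integer $N\geq3$, a \emph{polygon form} of level $N$ is a differential
\begin{equation}
\omega=\sum_{k=0}^{N-1}\rho_k\cot\Big(\varphi-\frac{k\pi}N\Big)\D\varphi,\qquad\text{where }\rho_k\in\Q,\quad\sum_{k=0}^{N-1}\rho_k=0 .
\end{equation}
With $z=e^{2i\varphi}$ and $\zeta=e^{2\pi i/N}$, it equals $\sum_k\rho_k\,\D z/(z-\zeta^k)$. Its poles thus lie among the vertices of a regular $N$-gon, and it is regular at $z=0$ and $z=\infty$. A word of length $w$ in polygon forms has an iterated integral
\begin{equation}\label{eq:I}
I(\omega_1\cdots\omega_w):=\int_{0<\varphi_1<\dots<\varphi_w<\pi/N}\omega_1(\varphi_1)\cdots\omega_w(\varphi_w),
\end{equation}
which converges if $\omega_1$ is regular at $0$ and $\omega_w$ is regular at $\pi/N$. We then call it a \emph{polygon value} of weight $w$ and level $N$.

Polygon values belong to the ``real cyclotomic multiple zeta values'' of Cao and Furusho \cite{CF}. These authors showed that they are periods of mixed Tate motives over the totally real field
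\begin{equation}
F:=\Q\Big(\cos\frac{2\pi}N\Big),\qquad r:=[F:\Q],
\end{equation}
and that the associated motivic classes generate a Hopf subalgebra of the mixed Tate Hopf algebra of $\mathcal O_F[1/N]$.

From now on, $N=p^a$ is a prime power. We put $O_N:=\mathcal O_F$ if $a=1$, and $O_N:=\mathcal O_F[1/p]$ if $a\geq2$. Let $\mathcal H_w(N)$ be the space of real effective motivic periods of weight $w$ over $O_N$, and let $\mathfrak P_w(N)$ be the $\Q$-span of the motivic lifts $I^\m(\omega_1\cdots\omega_w)$ of the polygon values. As recalled in \S\ref{subsec:mtm}, we have $\mathfrak P_w(N)\subseteq\mathcal H_w(N)$, and the dimensions $D_w:=\dim_\Q\mathcal H_w(N)$ satisfy
\begin{equation}\label{eq:Dw}
\sum_{w=0}^\infty D_wt^w=\begin{cases}\dfrac1{1-(r-1)t-t^2-t^3}&\text{if }a=1,\\[10pt]\dfrac1{1-rt-t^2}&\text{if }a\geq2.\end{cases}
\end{equation}
This leaves open how large the space of polygon values is.

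\begin{problem}\label{prob}
For which $N$ does $\mathfrak P_w(N)=\mathcal H_w(N)$ hold in all weights $w$? When it does, find a basis of $\mathcal H_w(N)$ that consists of polygon values.
\end{problem}

To our knowledge, the equality had been established only in the two cases where $F=\Q$. For $N=3$, the polygon values span the multiple zeta values, and the answer is Brown's theorem on Hoffman's basis \cite{Brown}. For $N=4$, they span the alternating multiple zeta values, and the answer is due to Deligne \cite{Deligne10}. For $N=5$ one meets the multiple Landen values (see \cite{Au} for the identification with the pentagon), and the equality is the motivic form of Broadhurst's tribonacci conjecture \cite{Landen}. The first series in \eqref{eq:Dw} also appears in a suggestion of Deligne reported in \cite{Watson}.

Two related results should be distinguished from Problem \ref{prob}. If one adds the punctures $z=0,\infty$, then one obtains the cyclotomic multiple zeta values. Those generate all the mixed Tate periods over $\Z[\zeta,1/N]$ when $N$ is a power of $2$ or $3$, by Deligne \cite{Deligne10} for $N\leq8$ and by Hirose \cite{Hirose} in general; Glanois \cite{Glanois} worked out Galois descents at small levels. The bases in these works use the form $\D z/z$ and the base point $z=0$, neither of which is available on a polygon. In another direction, Kupers, Rudenko and Sierra \cite{KRS} recently proved Goncharov's conjecture that multiple polylogarithms give all the mixed Tate periods over any number field. That statement does not confine the poles to one finite set serving in all weights.

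We solve Problem \ref{prob} for every $N=2^a\geq8$. Here $r=N/4$, and a basis of $\mathcal H_w(N)$ is given by the words of weight $w$ in the $r$ letters
\begin{equation}\label{eq:letters}
\eta_k:=\D\log\Big(\tan\varphi-\tan\frac{2k\pi}N\Big),\qquad k=1,3,5,\dots,\frac N2-1,
\end{equation}
and one block of weight two,
\begin{equation}\label{eq:block}
\beta:=(\eta_1-\eta_3)\,\eta_0,\qquad\text{where }\eta_0:=\D\log\tan(r\varphi)
\end{equation}
(Theorem \ref{thm:basis}). We also answer the problem in the negative for $N=p^a>7$ with $p\geq5$ (Theorem \ref{thm:odd}). The prime powers that we do not treat are $5$, $7$ and $3^a$ with $a\geq2$. Our linear independence statements concern motivic periods, while our spanning statements hold for the real numbers \eqref{eq:I} as well.

In \S\ref{sec:orbits}, we reduce the construction of a basis to a computation modulo $2$ with the Galois orbit of a single path. In \S\ref{sec:even}, we carry out this computation for $N=2^a$, where Kummer theory accounts for the letters \eqref{eq:letters} and complex conjugation accounts for the block \eqref{eq:block}. No evaluation of an iterated integral is needed. In \S\ref{sec:odd}, we exhibit an obstruction in weight two at odd levels.

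\section{Motivic periods and Galois orbits of paths}\label{sec:orbits}

\subsection{Mixed Tate motives and their periods}\label{subsec:mtm}
We regard $\overline\Q$ as a subfield of $\mathbb C$, and we use the following results of Deligne and Goncharov \cite[\S\S1--4]{DG}.
\begin{itemize}
\item[(M1)] The mixed Tate motives over $O_N$ form a Tannakian category $\mathrm{MT}(O_N)$ with a canonical graded fibre functor. Its Tannaka group is $\mathbb G_m\ltimes U$, where $U$ is pro-unipotent. The graded Lie algebra of $U$ is free, on generators dual to $O_N^\times\otimes\Q$ in degree $1$ and to $K_{2m-1}(F)\otimes\Q$ in degree $m\geq2$.
\item[(M2)] Let $X$ be the complement in $\mathbb P^1_F$ of a nonempty finite set of $F$-rational points, and put $H:=H_1(X(\mathbb C),\Z)$. Fix two $F$-rational base points, possibly tangential. The $\Q$-span of the paths between them, modulo the $(w+1)$-st power of the augmentation ideal, is the Betti realization of a mixed Tate motive $M_w$ over $F$. Its canonical realization is $\bigoplus_{j\leq w}H_\Q^{\otimes j}$. Its $2$-adic realization carries the Galois action on pro-$2$ paths. It is unramified wherever the punctures and the base points have good reduction.
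\end{itemize}
By Borel's theorem \cite{Borel}, $K_{2m-1}(F)$ has rank $r$ for odd $m\geq3$ and rank $0$ for even $m$. If $s$ is the rank of $O_N^\times$, then the graded Hopf algebra $\mathcal A:=\mathcal O(U)$ therefore has Hilbert series
\begin{equation}\label{eq:A}
\Big(1-st-\frac{rt^3}{1-t^2}\Big)^{-1}.
\end{equation}

A motivic period is a function on the scheme $\mathcal P$ of tensor isomorphisms from the Betti realization to the canonical one. We write $\mathcal H(N)=\bigoplus_w\mathcal H_w(N)$ for the ring of effective motivic periods that are fixed by the real Frobenius. The latter is an involution lifting $-1\in\mathbb G_m$, and all such involutions are conjugate under $U(\Q)$. Hence a suitable rational point of $\mathcal P$ gives an isomorphism $\mathcal H(N)\cong\mathcal A\otimes\Q[\mathbb L^2]$, where $\mathbb L$ is the motivic $2\pi i$, just as in \cite[\S2]{Brown}. Since $s=r-1$ for $a=1$ and $s=r$ for $a\geq2$, dividing \eqref{eq:A} by $1-t^2$ gives \eqref{eq:Dw}.

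Residues identify $H^\vee$ with the group of logarithmic forms on $X$ that have integer residues. For a path $\gamma$ and $f\in(H_\Q^\vee)^{\otimes w}$, the motivic iterated integral is the function
\begin{equation}\label{eq:Im}
I^\m(f)\colon\ \phi\longmapsto\langle f,\phi(\gamma)\rangle,\qquad\phi\in\mathcal P .
\end{equation}
Its value at the comparison isomorphism is the (regularized) iterated integral of $f$ along $\gamma$. We compose paths from left to right, and $\gamma$ will always be the side $0\leq\varphi\leq\pi/N$. For a convergent word, \eqref{eq:Im} is unaffected by adding punctures or rescaling tangent vectors.

To see that polygon values fit into this setting, put $\vartheta=\pi/N$ and use the coordinate $2\cos\vartheta\sin\varphi/\sin(\varphi+\vartheta)$. The vertex $\varphi=k\vartheta$ becomes a point $v_k\in\mathbb P^1(F)$, with $v_0=0$, $v_1=1$, $v_{N-1}=\infty$, and
\begin{equation}
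v_k-v_l=\frac{\sin2\vartheta\,\sin(k-l)\vartheta}{\sin(k+1)\vartheta\,\sin(l+1)\vartheta}\in O_N^\times\qquad(0\leq l<k\leq N-2).
\end{equation}
Thus the polygon has good reduction over $O_N$. As $\gamma$ is a real path, we get $\mathfrak P_w(N)\subseteq\mathcal H_w(N)$.

\subsection{A criterion modulo 2}\label{subsec:criterion}
Let $X$ be the complement of a set of vertices that contains $v_0$ but not $v_1$. Let $\gamma$ start from a positive tangent vector at $v_0$ that is a unit of $O_N$ in the coordinate above. Then $I^\m(f)\in\mathcal H_w(N)$ for all $f\in(H^\vee_\Q)^{\otimes w}$.

Let $\Lambda$ be the completed $\Z_2$-group ring of the pro-$2$ fundamental group of $X(\mathbb C)$ at this tangent vector, and let $J$ be its augmentation ideal. The group $\mathcal G:=\Gal(\overline\Q/F)$ acts on the module of paths $\Lambda\gamma$ (see \cite{Deligne89} for tangential base points). Since the fundamental group is free, we have
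\begin{equation}
J^w\gamma/J^{w+1}\gamma=H^{\otimes w}\otimes\Z_2 .
\end{equation}
Put $\overline H:=H/2H$. We say that a tensor $x\in\overline H^{\otimes w}$ is \emph{attained} if some element of $\Z[\mathcal G]\gamma$ lies in $(2\Lambda+J^w)\gamma$ and is congruent to $x$ modulo $(2\Lambda+J^{w+1})\gamma$.

\begin{proposition}\label{prop:criterion}
Suppose that for each $w\geq0$ there are attained tensors $x_{w,i}\in\overline H^{\otimes w}$ and elements $f_{w,i}\in(H^\vee)^{\otimes w}$, where $1\leq i\leq D_w$, such that the matrix $(\langle f_{w,i},x_{w,i'}\rangle)_{i,i'}$ is invertible over $\F_2$. Then the $I^\m(f_{w,i})$ form a basis of $\mathcal H_w(N)$. For every $f\in(H^\vee)^{\otimes w}$, the coordinates of $I^\m(f)$ in this basis have odd denominators.
\end{proposition}

\begin{proof}
Let $R_j$ be the kernel of $I^\m$ on $(H^\vee_\Q)^{\otimes j}$. Its codimension is at most $D_j$. Let $V_w$ be the smallest subspace of the Betti realization of $M_w$ that contains $\gamma$ and is stable under the motivic Galois group. For $\phi_0\in\mathcal P(\Q)$, the space $\phi_0(V_w)$ is spanned by all the vectors $\phi(\gamma)$. It is graded, being stable under $\mathbb G_m$. By \eqref{eq:Im}, its annihilator is $\bigoplus_{j\leq w}R_j$. Moreover, $\phi_0$ acts by a nonzero scalar on the last step $H_\Q^{\otimes w}$ of the weight filtration. Hence
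\begin{equation}\label{eq:V}
\dim V_w\leq D_0+\dots+D_w,\qquad\langle R_w,\,V_w\cap H_\Q^{\otimes w}\rangle=0 .
\end{equation}
As $V_w$ is the realization of a submotive, the space $V_w\otimes\Q_2$ is stable under $\mathcal G$. Let $L_w$ be its intersection with the lattice $\Lambda\gamma/J^{w+1}\gamma$.

Choose $y_{j,i}\in\Z[\mathcal G]\gamma$ attaining $x_{j,i}$. The images of the $y_{j,i}$ with $j\leq w$ lie in $L_w$. They are linearly independent in $\Lambda\gamma/(2\Lambda+J^{w+1})\gamma$, because their leading terms are. So they span a direct summand of rank $D_0+\dots+D_w$ in the lattice. By the first half of \eqref{eq:V}, they form a $\Z_2$-basis of $L_w$.

For $w\geq1$, the image of $y_{w,i}$ in $L_{w-1}$ is divisible by $2$ in the ambient lattice, and hence in $L_{w-1}$. After subtracting twice a $\Z_2$-linear combination of the $y_{j,i'}$ with $j<w$, we obtain
\begin{equation}
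\widetilde x_{w,i}\in L_w\cap(H^{\otimes w}\otimes\Z_2),\qquad\widetilde x_{w,i}\equiv x_{w,i}\pmod2 .
\end{equation}
These vectors are annihilated by $R_w$, according to the second half of \eqref{eq:V}, while the matrix $(\langle f_{w,i},\widetilde x_{w,i'}\rangle)$ is invertible over $\Z_2$. Therefore the $D_w$ elements $f_{w,i}$ are linearly independent modulo $R_w$, which proves the first claim. If $f-\sum_ic_if_{w,i}\in R_w$, then pairing with the $\widetilde x_{w,i'}$ shows that $c_i\in\Z_2\cap\Q$, which proves the second.
\end{proof}

Attained tensors can be produced from data of degree one. Each $g\in\mathcal G$ acts trivially on $\overline H$, since the punctures are rational and the cyclotomic character $\chi(g)\in\Z_2^\times$ is odd. Write $g(\gamma)=h_g\gamma$ for a pro-$2$ loop $h_g$. For $\lambda\in\Lambda$, we have
\begin{equation}
(g-1)(\lambda\gamma)=(g(\lambda)-\lambda)\gamma+g(\lambda)(h_g-1)\gamma .
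\end{equation}
So $g-1$ raises the $J$-adic filtration modulo $2$. On the tensor algebra $\bigoplus_w\overline H^{\otimes w}$, it induces the operator
\begin{equation}\label{eq:Theta}
\Theta_g(x)=\partial_g(x)+x\otimes\psi_g ,
\end{equation}
where $\psi_g\in\overline H$ is the class of $h_g$, and $\partial_g$ is the derivation of degree one induced by $\lambda\mapsto g(\lambda)-\lambda$. The tensor $1$ is attained, and the attained tensors are stable under every $\Theta_g$ and under addition within each degree.

\section{Polygons with $2^a$ vertices}\label{sec:even}

\subsection{Kummer theory at the vertices}\label{subsec:kummer}
Throughout this section, $N=2^a\geq8$, $n=N/2=2r$, and $\xi=\zeta^2$. Note that $r$ is even. The coordinate $u=\tan\varphi$ is defined over $F$, and $z=(1+iu)/(1-iu)$.

We let $X$ be the complement of the $n$ vertices $z=\xi^k$, $k\in\Z/n\Z$. The path $\gamma$ is the real segment $0\leq u\leq\tan\frac\pi N$. It starts from the tangent vector $\partial/\partial u=2i\,\partial/\partial z$ at $z=1$ and ends at $z=\zeta$. In the coordinate of \S\ref{subsec:mtm}, this tangent vector is $2\cot\frac\pi N\in O_N^\times$, so \S\ref{subsec:criterion} applies.

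Write $T^k$ for the class of a small loop around $\xi^k$, and put $\e=1+T$. Then
\begin{equation}
\overline H=\F_2[T]/(1+T+\dots+T^{n-1})=\F_2[\e]/(\e^{n-1})
\end{equation}
has the basis $\e_j:=\e^j$, $0\leq j\leq n-2$. In particular,
\begin{equation}\label{eq:top}
\e_{n-2}=(1+T^2)^{r-1}=\sum_{k\text{ even}}T^k=\sum_{k\text{ odd}}T^k\quad\text{in }\overline H .
\end{equation}
We give the monomial $\e_{j_1}\otimes\dots\otimes\e_{j_w}$ the \emph{order} $j_1+\dots+j_w$. For a tensor $x$, we write $\ord x$ for the least order of a monomial occurring in it, with $\ord0=\infty$. We use the same notation for the $\e$-adic order in $\F_2[T]/(T^n-1)$. Finally, we introduce a set of $r$ indices
\begin{equation}
\mathcal J:=\{1,3,5,\dots,n-3\}\cup\{n-2\}.
\end{equation}

The next lemma says that $r$ suitable Galois elements act by concatenation, up to terms of higher order.\footnote{Using the distribution relations and a reduction modulo $2$ to turn a Galois action into concatenation is an idea of Deligne \cite{Deligne10}, which Hirose \cite{Hirose} extended to all the levels $2^a$. Lemma \ref{lem:kummer} is a version of it for pro-$2$ paths, in the setting of Ihara \cite{Ihara} and Anderson--Ihara \cite{AI}.}

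\begin{lemma}\label{lem:kummer}
For each $j\in\mathcal J$, there is an element $g_j\in\mathcal G$ such that $\Theta_j:=\Theta_{g_j}$ satisfies
\begin{equation}\label{eq:concat}
\ord\big(\Theta_j(x)-x\otimes\e_j\big)>\ord x+j
\end{equation}
for all nonzero tensors $x$. Moreover, $\Theta_{n-2}(x)=x\otimes\e_{n-2}$.
\end{lemma}

\begin{proof}
Let $K=\Q(\zeta)$ and $g\in\Gal(\overline\Q/K)$. Define the Kummer character $\kappa\colon K^\times\to\F_2$ by $g(\sqrt y)=(-1)^{\kappa(y)}\sqrt y$. It vanishes on the squares $-1$, $\xi$ and $2i$.

Let $\gamma_y$ be a path from our base point to $y$, where $y$ is either $\zeta$ or a puncture $\xi^l\neq1$ equipped with the tangent vector $\partial/\partial z$. The class of the loop $g(\gamma_y)\gamma_y^{-1}$ in $\overline H$ is
\begin{equation}\label{eq:kummer}
\psi(y)=\sum_{k}\big[\kappa(y-\xi^k)+\kappa(1-\xi^k)\big]T^k .
\end{equation}
Indeed, the monodromy of this loop on the square root of $q(z)=(z-\xi^k)/(z-\xi^{k'})$ is given by $\kappa(q(y)/q(1))$. At a tangential base point, a vanishing difference is to be replaced by the coordinate of the tangent vector, which is $1$ or $2i$. Accordingly, we read $\kappa(0)=0$ in \eqref{eq:kummer}. Define two elements of $\F_2[T]/(T^n-1)$ by
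\begin{equation}
A=\sum_kA_kT^k:=\sum_k\kappa(1-\zeta^{1-2k})T^k,\qquad B:=\sum_{k\neq0}\kappa(1-\xi^k)T^k .
\end{equation}
Then \eqref{eq:kummer} becomes
\begin{equation}\label{eq:psi}
\psi_g=\psi(\zeta)=A+B,\qquad\psi(\xi^l)=(T^l+1)B .
\end{equation}

First, we bound the derivation $\partial_g$. The element $g$ sends the loop that runs along $\gamma_{\xi^l}$ and encircles $\xi^l$ to its $\chi(g)$-th power, conjugated by $g(\gamma_{\xi^l})\gamma_{\xi^l}^{-1}$. For $l=0$ there is no conjugation. Since $\chi(g)\equiv1\pmod8$, taking the power has no effect modulo $2\Lambda+J^3$. Thus $\partial_g(T^l)$ is the commutator of $(T^l+1)B$ and $T^l$. By linearity, for $h\in\F_2[T]/(T^n-1)$ we have
\begin{equation}
\partial_g(h)=(1+\tau)\big[(B\otimes1)\Delta(h)+B\otimes h\big]\quad\text{in }\overline H\otimes\overline H,
\end{equation}
where $\tau$ exchanges the two factors and $\Delta$ is the ring homomorphism with $\Delta(T)=T\otimes T$. As $\Delta(\e)=\e\otimes1+1\otimes\e+\e\otimes\e$, the map $\Delta$ does not lower orders. By the Leibniz rule,
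\begin{equation}\label{eq:dbound}
\ord\partial_g(x)\geq\ord x+\ord B\quad\text{for all tensors }x .
\end{equation}

Next, we compare $B$ with $A$. If $2k$ has $2$-adic valuation $m\in[1,a-1]$, then $1-\zeta^{2k}$ is the product of the numbers $1-\zeta^x$ over the solutions of $2^mx\equiv2k\pmod N$, and all these solutions are odd. Writing $x=1-2l$, we get
\begin{equation}
B=\sum_{m=1}^{a-1}\ \sum_{x\text{ odd}}\kappa(1-\zeta^x)\,T^{2^{m-1}x}=\sum_{m=1}^{a-1}T^{2^{m-1}}A(T^{-1})^{2^m}.
\end{equation}
The substitution $T\mapsto T^{-1}$ preserves orders, so
\begin{equation}\label{eq:double}
\ord B\geq2\ord A .
\end{equation}

It remains to choose $A$. The $r+1$ numbers $\zeta$ and $1-\zeta^x$ (with $x$ odd, $0<x<n$) generate a subgroup of $\Z[\zeta,\frac12]^\times\cong\Z/N\Z\times\Z^r$. Its index is the class number of $F$, which is odd by Weber's theorem \cite[Corollary 4.13, Theorems 8.2 and 10.4]{Washington}. Hence these numbers are independent in $K^\times/K^{\times2}$, and the values of $\kappa$ on them can be prescribed at will. Since $1-\zeta^{-x}=-\zeta^{-x}(1-\zeta^x)$, we have $A_k+A_{1-k}=\kappa(\zeta)$ for all $k$. Consequently, every $A$ for which $A_k+A_{1-k}$ is independent of $k$ arises from some $g$.

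For odd $j\in\mathcal J$, we take $A=T^{(1-j)/2}(1+T)^j$, which satisfies $A_k=A_{1-k}$. Here $\ord B\geq2j>j$, so \eqref{eq:concat} follows from \eqref{eq:Theta}, \eqref{eq:psi} and \eqref{eq:dbound}. For $j=n-2$, we take $A=(1+T)^{n-2}=\sum_{k\text{ even}}T^k$, which satisfies $A_k+A_{1-k}=1$. As $2(n-2)\geq n$, the inequality \eqref{eq:double} forces $B=0$. Then $\partial_g=0$ and $\psi_g=\e_{n-2}$.
\end{proof}

\subsection{A quadratic tensor from complex conjugation}\label{subsec:conj}
The operators $\Theta_j$ account for the term $rt$ in the denominator $1-rt-t^2$ of \eqref{eq:Dw}. We obtain the term $t^2$ from a commutator with complex conjugation.\footnote{Commutators with elements of nontrivial cyclotomic character were used by Sharifi \cite{Sharifi} to construct Galois elements of higher degree for $\mathbb P^1\smallsetminus\{0,1,\infty\}$. For the general relation between $\ell$-adic Galois actions and mixed Tate motives, see Hain--Matsumoto \cite{HM}.}

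\begin{lemma}\label{lem:conj}
Let $c\in\mathcal G$ be complex conjugation, and put $\Theta_*:=\Theta_c\Theta_{n-2}+\Theta_{n-2}\Theta_c$. Then $\Theta_*(x)=x\otimes W$ for a tensor $W\in\overline H^{\otimes2}$ of the form
\begin{equation}\label{eq:W}
W=\sum_{i+j=n-3}\e_i\otimes\e_j+(\text{terms of order}>n-3).
\end{equation}
\end{lemma}

\begin{proof}
The element $c$ acts on paths through $u\mapsto\overline u$. It fixes $\gamma$, so $\Theta_c=\partial_c$ is a derivation. The last assertion of Lemma \ref{lem:kummer} then gives $\Theta_*(x)=x\otimes W$ with $W=\partial_c(\e_{n-2})$.

For $1\leq k\leq n-1$, let $\lambda_k$ be the loop that leaves the base point into the upper half of the $u$-plane, crosses $\mathbb P^1(\mathbb R)$ between the punctures $z=\xi^k$ and $z=\xi^{k+1}$, and returns through the lower half. Its class in $\overline H$ is $E_k=T+T^2+\dots+T^k$. We have $c(\lambda_k)=\lambda_k^{-1}$, and $\lambda_k^{-1}-\lambda_k\equiv\lambda_k^{-1}(\lambda_k-1)^2\pmod2$. Thus
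\begin{equation}
\partial_c(E_k)=E_k\otimes E_k .
\end{equation}
Now $\sum_{k=1}^{n-1}E_k=\sum_{l=1}^{n-1}(n-l)T^l=\e_{n-2}$ by \eqref{eq:top}, and $E_k=T\sum_{i\geq0}\binom k{i+1}\e^i$. It follows that
\begin{equation}
W=\sum_{k=1}^{n-1}E_k\otimes E_k=\sum_{i,j=0}^{n-2}\Bigg[\sum_{k=0}^{n-1}\binom k{i+1}\binom k{j+1}\Bigg]\,T\e^i\otimes T\e^j .
\end{equation}
By Lucas's theorem, the bracket has the parity of the number of $k<n$ whose binary digits include those of $i+1$ and those of $j+1$. This number is odd exactly when the digits of $i+1$ and $j+1$ together cover those of $n-1$. That is impossible if $(i+1)+(j+1)<n-1$, and it is automatic if $(i+1)+(j+1)=n-1$. Since $T\e^i=\e^i+\e^{i+1}$, we arrive at \eqref{eq:W}.
\end{proof}

\subsection{A basis of Hoffman type}\label{subsec:basis}
Recall the forms in \eqref{eq:letters} and \eqref{eq:block}. For odd $k$, the form $\eta_k$ has residue $1$ at $z=\xi^k$, residue $-1$ at $z=\xi^r=-1$, and no other poles. The form $\eta_0$ has residue $(-1)^k$ at each $\xi^k$, and no other poles. So they all lie in $H^\vee$. Let $\mathcal B_w$ be the set of concatenations of $\eta_1,\eta_3,\dots,\eta_{n-1}$ and $\beta=(\eta_1-\eta_3)\eta_0$ that have total weight $w$, where $\beta$ has weight two. These words are convergent, and there are $D_w$ of them.

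\begin{theorem}\label{thm:basis}
Let $N=2^a\geq8$. For every $w\geq0$, the motivic polygon values $I^\m(f)$ with $f\in\mathcal B_w$ form a $\Q$-basis of $\mathcal H_w(N)$. In particular,
\begin{equation}
\mathfrak P_w(N)=\mathcal H_w(N),\qquad\sum_{w=0}^\infty t^w\dim_\Q\mathfrak P_w(N)=\frac1{1-\frac N4t-t^2}.
\end{equation}
If the forms $\omega_1,\dots,\omega_w$ have integer residues and poles only among the points $\xi^k$, then the coordinates of $I^\m(\omega_1\cdots\omega_w)$ in this basis have odd denominators.
\end{theorem}

\begin{proof}
We verify the hypothesis of Proposition \ref{prop:criterion} in three steps.

(a) \emph{Attained tensors.} Consider sequences $\mathbf s=(s_1,\dots,s_m)$ with entries in $\mathcal J\cup\{*\}$. An entry $j\in\mathcal J$ has weight $1$ and order $j$, and the entry $*$ has weight $2$ and order $n-3$. Fix the total weight $w$, and write $o(\mathbf s)$ for the total order. There are $D_w$ such sequences, and the tensors
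\begin{equation}
x_{\mathbf s}:=\Theta_{s_m}\cdots\Theta_{s_1}(1)\in\overline H^{\otimes w}
\end{equation}
are attained. By Lemmas \ref{lem:kummer} and \ref{lem:conj},
\begin{equation}\label{eq:xs}
x_{\mathbf s}=\e_{s_1}\otimes\dots\otimes\e_{s_m}+(\text{terms of order}>o(\mathbf s)),\qquad\text{where }\e_*:=\sum_{i+j=n-3}\e_i\otimes\e_j .
\end{equation}
Let $\mu_{\mathbf s}$ be the monomial obtained from $\e_{s_1}\otimes\dots\otimes\e_{s_m}$ by replacing each $\e_*$ with $\e_{n-3}\otimes\e_0$. Since $0\notin\mathcal J$, the monomial $\mu_{\mathbf s}$ determines $\mathbf s$.

(b) \emph{The forms modulo $2$.} Let $\e^\vee_0,\dots,\e^\vee_{n-2}$ be the basis dual to the $\e_j$, so that $\langle\e^\vee_j,T^k\rangle=\binom kj$ for $0\leq k<n$. We say that a functional has \emph{degree} $j$ if it lies in $\e^\vee_j+\Span\{\e_i^\vee\mid i<j\}$.

The reductions of $\eta_1,\eta_3,\dots,\eta_{n-1}$ form a basis of the $r$-dimensional space $\mathcal E$ of functionals that vanish on $T^k$ for all even $k\neq r$. For odd $j$, we have $\e^\vee_j\in\mathcal E$, because $\binom kj$ is even for even $k$. Also $\langle\eta_1,\e_{n-2}\rangle=1$ by \eqref{eq:top}. Therefore $\mathcal E$ has a basis $(\alpha_j)_{j\in\mathcal J}$ in which $\alpha_j$ has degree $j$.

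The form $\eta_0$ reduces to $\e_0^\vee$. Furthermore, $\langle\eta_1-\eta_3,\e_i\rangle=\binom i1+\binom i3$, which is even for $i=n-2\equiv2\pmod4$ and odd for $i=n-3\equiv1\pmod 4$. So $\eta_1-\eta_3$ has degree $n-3$.

Let $\alpha_*$ be the reduction of $\beta$, and put $f_{\mathbf s}:=\alpha_{s_1}\otimes\dots\otimes\alpha_{s_m}$. The family $(f_{\mathbf s})$ is obtained from the reduction of $\mathcal B_w$ by an invertible linear substitution. In view of the degrees just found, on tensors of order at least $o(\mathbf s)$ the functional $f_{\mathbf s}$ simply reads off the coefficient of $\mu_{\mathbf s}$.

(c) \emph{Triangularity.} By \eqref{eq:xs} and step (b), we have $\langle f_{\mathbf s},x_{\mathbf t}\rangle=0$ if $o(\mathbf t)>o(\mathbf s)$. It thus suffices to treat the diagonal blocks, where $o(\mathbf t)=o(\mathbf s)$. There, $\langle f_{\mathbf s},x_{\mathbf t}\rangle$ is the coefficient of $\mu_{\mathbf s}$ in $\e_{t_1}\otimes\e_{t_2}\otimes\cdots$.

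As $n-3$ is odd, each term $\e_i\otimes\e_j$ of $\e_*$ has exactly one even index, and this index is less than $n-2$. The only even indices that occur in $\mu_{\mathbf s}$ are $0$ and $n-2$. Hence only the terms $\e_{n-3}\otimes\e_0$ and $\e_0\otimes\e_{n-3}$ of $\e_*$ can contribute. So the coefficient is $1$ when $\mathbf s=\mathbf t$, and otherwise it vanishes unless $\mu_{\mathbf s}$ arises from $\mu_{\mathbf t}$ by moving at least one factor $\e_0$ one place to the left. If we sort the sequences by the sum of the positions of $\e_0$ in their monomials, then each diagonal block is unitriangular.

The pairing between $\mathcal B_w$ and the tensors $x_{\mathbf t}$ is therefore invertible over $\F_2$, and Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{remark}
For the octagon, the path is $0\leq u\leq\sqrt2-1$, and
\begin{equation}
\eta_1=\frac{\D u}{u-1},\qquad\eta_3=\frac{\D u}{u+1},\qquad\eta_0=\frac{\D u}u-\eta_1-\eta_3 .
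\end{equation}
So the harmonic polylogarithms at $\sqrt2-1$ span the real effective mixed Tate periods over $\Z[\sqrt2,\frac12]$, and their motivic dimensions are the Pell numbers $1,2,5,12,29,70,\dots$. In weight two, the block $\beta$ supplies $\pi^2$: Landen's evaluation $\Li_2(\sqrt2-1)-\Li_2(1-\sqrt2)=\frac{\pi^2}8-\frac12\log^2(\sqrt2-1)$ can be rewritten as
\begin{equation}
\frac{\pi^2}8=-I(\beta)-2I(\eta_1\eta_3)+2I(\eta_3\eta_3).
\end{equation}
\end{remark}

\subsection{Application to real cyclotomic multiple zeta values}
We now draw the consequences for the Hopf algebra of Cao and Furusho, and for the real numbers \eqref{eq:I}.

\begin{corollary}\label{cor:hopf}
Let $N=2^a\geq8$. The Hopf algebra generated by the motivic iterated cotangent-difference integrals of level $N$ in \cite{CF} is the whole Hopf algebra $\mathcal A$ of $\mathrm{MT}(\Z[\cos\frac{2\pi}N,\frac12])$. The motivic Galois group of this category acts faithfully on the fundamental groupoid of the complement of the $N$ vertices.
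\end{corollary}

\begin{proof}
The algebra in \cite{CF} is the subalgebra of $\mathcal A$ generated by the classes of all words in polygon forms between tangential base points at the vertices. It contains the images of the $I^\m(f)$, $f\in\mathcal B_w$, under the surjection $\mathcal H(N)\to\mathcal H(N)/(\mathbb L^2)=\mathcal A$. By Theorem \ref{thm:basis}, these images span $\mathcal A=\mathcal O(U)$. They are matrix coefficients of the action of $U$ on the groupoid, so $U$ acts faithfully. The quotient $\mathbb G_m$ acts faithfully on $H_\Q$, on which $U$ acts trivially.
\end{proof}

\begin{corollary}\label{cor:real}
Let $N=2^a\geq8$. Every real effective period of weight $w$ of a mixed Tate motive over $\Z[\cos\frac{2\pi}N,\frac12]$ is a $\Q$-linear combination of the convergent integrals $I(f)$, $f\in\mathcal B_w$. This applies in particular to all the polygon values of weight $w$ and level $N$, and to all the alternating multiple zeta values of weight $w$.
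\end{corollary}

\begin{proof}
Evaluate Theorem \ref{thm:basis} at the comparison isomorphism. For the last assertion, note that $\mathfrak P_w(4)\subseteq\mathcal H_w(4)\subseteq\mathcal H_w(N)$.
\end{proof}

\section{Polygons with $p^a$ vertices, for $p\geq5$}\label{sec:odd}

At most other prime powers, there are too few polygon values already in weight two. The proof below adapts the count by which Goncharov \cite{Goncharov01} found missing periods among the cyclotomic multiple zeta values of prime level; see also \cite{Zhao,Hirose} for the cyclotomic problem in weight two.

\begin{theorem}\label{thm:odd}
Let $N=p^a$ for a prime $p\geq5$. Then
\begin{equation}\label{eq:defect}
\dim_\Q\mathcal H_2(N)-\dim_\Q\mathfrak P_2(N)\geq\begin{cases}\dfrac{(p-5)(p-7)}{24}&\text{if }a=1,\\[10pt]\dfrac r2+\dfrac{(p-5)Nr}{12p}&\text{if }a\geq2.\end{cases}
\end{equation}
Hence the equality in Problem \ref{prob} fails whenever $N>7$.
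\end{theorem}

\begin{proof}
Put $\Gamma:=\mathcal A_1=O_N^\times\otimes\Q$. The cobracket defines a map $\delta\colon\mathcal H_2(N)\to\mathcal A_2\to\bigwedge^2\Gamma$, which is surjective because the Lie algebra of $U$ is free. We bound the dimension of $\delta(\mathfrak P_2(N))$, working in the larger space $\bigwedge^2(\Q(\zeta)^\times\otimes\Q)$.

For $x\in\Z/N\Z$, let $[x]$ be the class of $1-\zeta^x$ in $\Q(\zeta)^\times\otimes\Q$, with $[0]:=0$. Note that $[-x]=[x]$. Whenever $x+y+v=0$, put
\begin{equation}
b(x,y,v):=[x]\wedge[y]+[y]\wedge[v]+[v]\wedge[x].
\end{equation}
A polygon value of weight two is a linear combination of integrals of words $\frac{\D z}{z-\zeta^k}\frac{\D z}{z-\zeta^l}$ from $1$ to $\zeta$. By Goncharov's coproduct formula \cite{Goncharov05}, the cobracket of such an integral is, up to sign,
\begin{equation}
\begin{split}
&\big([l-k]-[k]\big)\wedge\big([1-l]-[l]\big)+\big([1-l]-[l-k]\big)\wedge\big([1-k]-[k]\big)\\
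&\qquad=b(l-k,1-l,k-1)-b(k,l-k,-l).
\end{split}
\end{equation}
So $\delta(\mathfrak P_2(N))$ lies in the span of the elements $b(x,y,v)$.

The element $b(x,y,v)$ vanishes unless $x,y,v$ are nonzero and distinct. There are $(N-1)(N-2)-3(N-1)$ such triples with sum zero. Permutations and simultaneous negation generate a group of order $12$, which acts freely on these triples and changes $b$ at most by a sign. The number of orbits is
\begin{equation}
\nu(N):=\frac{(N-1)(N-5)}{12}.
\end{equation}
If $a=1$, then $\dim\Gamma=(p-3)/2$, and the left-hand side of \eqref{eq:defect} is at least
\begin{equation}
\frac{(p-3)(p-5)}8-\nu(p)=\frac{(p-5)(p-7)}{24}.
\end{equation}

Suppose that $a\geq2$. If $x,y,v$ are nonzero and divisible by $p$, then the distribution relation $[x]=\sum_{px'=x}[x']$ gives
\begin{equation}
b(x,y,v)=\sum_{px'=x,\ py'=y}b(x',y',-x'-y').
\end{equation}
By repeated use of this identity, we may discard the $\nu(N/p)$ orbits of triples divisible by $p$. Since $\dim\Gamma=r=\frac N2\big(1-\frac1p\big)$, the left-hand side of \eqref{eq:defect} is at least
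\begin{equation}
\binom r2-\nu(N)+\nu(N/p)=\frac r2+\frac{(p-5)Nr}{12p},
\end{equation}
as claimed.
\end{proof}

\end{document}
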